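\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cp}{\mathbb{C}P}
\newcommand{\rp}{\mathbb{R}P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sN}{\mathcal N}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title[Torsion in smooth structure sets of $\cp^n$]{Torsion and extensions in the higher smooth surgery structure sets of complex projective spaces}
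\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57R65, 57R67}
\keywords{complex projective space, smooth structure set, Arf invariant, cokernel of $J$, mapping class group}

\begin{abstract}
We study the smooth surgery sequence of $\cp^n\times D^k$ without bounds on $n$ and $k$. In dimensions $3$ modulo $4$ it always splits, and we compute the cyclic summand that comes from the $L$-group. In dimensions $1$ modulo $4$ it splits outside an explicit sparse set. It does not split in general: the first failure is in dimension $33$. These results solve the extension problems left open by Kalu\v zn\'y and Macko, and express the mapping class group of every $\cp^n$, $n\geq3$, in terms of stable cohomotopy.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,k\geq1$ and $2n+k\geq5$. Write $\sS_{n,k}$ and $\sN_{n,k}$ for the smooth structure group and the group of smooth normal invariants of $\cp^n\times D^k$ relative to the boundary. Kalu\v zn\'y and Macko showed in \cite{KM1} that
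\[
\sS_{n,k}\cong\Z^{t_{n,k}}\oplus T_{n,k}
\]
with $T_{n,k}$ finite, and found the rank $t_{n,k}$. In \cite[Thm.~2.1]{KM2} they tabulated $T_{n,k}$ for $n,k\leq6$, up to four extension problems. We solve these problems and remove the bounds on $n$ and $k$, apart from a sparse set of dimensions of Kervaire type.

Let $T'_{n,k}$ be the torsion subgroup of $\sN_{n,k}$, and let $\sigma_{n,k}\colon\sN_{n,k}\to L_{2n+k}(\Z)$ be the surgery obstruction. For even $k$ the surgery sequence gives $T_{n,k}=T'_{n,k}\cap\ker\sigma_{n,k}$. In particular $T_{n,k}=T'_{n,k}$ when $4$ divides $2n+k$. For odd $k$ the groups $\sS_{n,k}$ and $\sN_{n,k}$ are finite, and there is an extension
\begin{equation}\label{eq:ext}
0\to\Z_{d_{n,k}}\xrightarrow{\ \omega\ }T_{n,k}\to T'_{n,k}\to0,\qquad \Z_{d_{n,k}}=\coker\sigma_{n,k+1}.
\end{equation}
The group $T'_{n,k}$ belongs to stable homotopy theory. If $C_p$ is Sullivan's cokernel of $J$ space at the prime $p$, then
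\begin{equation}\label{eq:Tprime}
T'_{n,k}\cong\sC_{n,k}\oplus\Z_2^{e_{n,k}},\qquad \sC_{n,k}=\bigoplus_p\,[\Sigma^k\cp^n_+,C_p].
\end{equation}
Here $e_{n,k}$ counts how many of the following two conditions hold:
\begin{itemize}
\item $k>1$ and $k\equiv1,2\bmod 8$;
\item $n$ is odd and $2n+k\equiv1,2\bmod 8$.
\end{itemize}

For $n=0$, sequence \eqref{eq:ext} would be the Kervaire--Milnor sequence. As in that case, we take the cokernel of $J$ as given. Three questions remain: the value of $d_{n,k}$, the vanishing of the Arf obstruction, and the splitting of \eqref{eq:ext}.

\section{The Main Theorems}

We begin with the dimensions governed by the signature.

\begin{thm}\label{thm:split}
If $2n+k\equiv3\bmod4$, then \eqref{eq:ext} splits. Thus
\[
T_{n,k}\cong\Z_{d_{n,k}}\oplus T'_{n,k}.
\]
\end{thm}

Let $\ord_p$ denote the $p$-adic valuation, and let $B_2=1/6$, $B_4=-1/30,\dots$ be the Bernoulli numbers.

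\begin{thm}\label{thm:order}
Let $2n+k\equiv3\bmod4$, $k=2l-1$ and $d=d_{n,k}$. If $n=1$, then $d=|bP_{k+3}|$. For $n\geq2$ the following hold.
\begin{enumerate}
\item $\ord_2d=l-2$ if $4\mid l$, and $\ord_2d=l-1+\ord_2(n+1)$ otherwise.
\item Let $p$ be an odd regular prime. Then $\ord_pd=1$ if $n+1=cp^s$ with $c\in\{1,2\}$ and $2^{l-1}c\equiv1\bmod p$. Otherwise $\ord_pd=0$.
\item Let $p$ be any odd prime, $q$ an odd generator of $(\Z/p^2)^\times$, and $a_i$ the coefficient of $x^{n-i}$ in $(x/\tanh x)^{n+1}$. Then
\[
\ord_pd=\min_{1\leq j\leq n+1}\ord_p\sum_{\substack{0\leq i\leq n\\ i\equiv n\bmod 2}}(2^{i+l-1}-1)(q^{i+l}-1)\frac{B_{i+l}}{i+l}\,\frac{(2j)^i}{i!}\,a_i .
\]
If $k\leq7$, no irregular prime divides $d$.
\end{enumerate}
\end{thm}

The remaining dimensions are governed by the Arf invariant.

\begin{defn}
Let $l\geq1$ and $n\geq0$ with $n+l$ odd, and put $s=\ord_2(l+1)$. The pair $(n,l)$ is \emph{exceptional} if $l+1=2^s$, or if for some $j$
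\[
l<2^j\leq n+l+1<2^j+2^{s+1}.
\]
\end{defn}

For even $l$ this means exactly that $n+l+1$ is a power of two. For any fixed $l$ with $l+1$ not a power of two, only $O(\log M)$ values $n\leq M$ are exceptional.

\begin{thm}\label{thm:arf}
Let $n+l$ be odd.
\begin{enumerate}
\item If $(n,l)$ is not exceptional, then $\sigma_{n,2l}=0$ and \eqref{eq:ext} splits for $k=2l-1$. Thus
\[
T_{n,2l}=T'_{n,2l},\qquad T_{n,2l-1}\cong\Z_2\oplus T'_{n,2l-1}.
\]
\item If $l+1$ or $n+l+1$ equals $2^j$ with $j\leq6$, then $T_{n,2l}$ has index two in $T'_{n,2l}$, and $T_{n,2l-1}\cong T'_{n,2l-1}$.
\end{enumerate}
\end{thm}

One might expect \eqref{eq:ext} to split for all $n$ and $k$. It does not.

\begin{thm}\label{thm:nonsplit}
Sequence \eqref{eq:ext} splits whenever $2n+k\leq31$. It does not split for $\cp^4\times D^{25}$: there $d_{4,25}=2$, and $\omega(1)$ is divisible by two in $T_{4,25}$.
\end{thm}

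Write $(m)_2$ for the largest power of two dividing $m$.

\begin{cor}\label{cor:table}
In each case listed below, $T_{n,k}\cong\Z_d\oplus T'_{n,k}$ with the stated $d$.
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
$k$ & $n$ even & $n$ odd\\ \hline
$1$ & $1$ & $(n+1)_2$\\ \hline
$3$ & $2$ & $1$ if $n+3=2^j\leq64$; \ $2$ if $n+3$ is not a power of $2$\\ \hline
$5$ & $1$ & $28$ if $n=1$; \ $56$ if $n+1=2\cdot7^s>2$; \ else $4(n+1)_2$\\ \hline
$7$ & $28$ if $n+1=7^s$; \ else $4$ & $1$ if $n+5=2^j\leq64$; \ $2$ if $n+5$ is not a power of $2$\\ \hline
\end{tabular}
\end{center}
The four entries left undetermined in \cite[Thm.~2.1]{KM2} are
\[
T_{3,3}\cong\Z_2^3,\quad T_{4,3}\cong\Z_2^2,\quad T_{5,5}\cong\Z_8\oplus\Z_2,\quad T_{6,3}\cong\Z_2^2\oplus\Z_3 .
\]
\end{cor}

\begin{cor}[Smooth Mapping Class Groups]\label{cor:mcg}
For every $n\geq3$,
\[
\pi_0\mathrm{Diff}(\cp^n)\cong\bigl(\Z_{(n+1)_2}\oplus\sC_{n,1}\bigr)\rtimes\Z_2 .
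\]
The last factor is generated by complex conjugation $c$, which acts by $-1$ on the cyclic summand and by $c^*$ on $\sC_{n,1}$.
\end{cor}

The reduction of the mapping class group to $\sS_{n,1}$ is due to Randal-Williams and is presented in \cite[Sec.~2]{KM2}. That paper treats $n\leq7$, with an open extension for $n=7$. Its value $\sC_{7,1}\cong\Z_2$ now gives $\pi_0\mathrm{Diff}(\cp^7)\cong D_{16}\times\Z_2$, where $D_{16}$ is dihedral of order $16$. The orientation-preserving group for $n=3$ goes back to Brumfiel \cite{Bru71}.

\begin{remark}[Methods and Organization]
Section~\ref{sec:normal} describes the normal invariants and the Steenrod relations among the Kervaire classes of $G/O$. The relations are extracted from the coproduct formula of Brumfiel, Madsen and Milgram \cite{BMM}. Section~\ref{sec:obstr} evaluates the surgery obstruction; its starting point is the Adams conjecture together with the signature formula, as in \cite{KM1}. Section~\ref{sec:ext} treats the extensions. Its signature argument adapts Brumfiel's splitting of the Kervaire--Milnor sequence in dimensions $4m-1$ \cite{Bru68} to complex bordism twisted over $\cp^n$. The counterexample uses the relation for $\nu\theta_4$ found by Barratt, Mahowald and Tangora \cite{BMT}. Section~\ref{sec:proofs} assembles the proofs.

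Closely related inertia groups were studied for $S^7\times\cp^{2m}$ by Belegradek, Kwasik and Schultz \cite{BKS15}, and for $\cp^3\times S^k$ with small $k$ by Basu, Kasilingam and Sarkar \cite{BKS25}. Mandal and Sarkar \cite{MS} compute the signature obstruction for the Cayley plane times a disc.
\end{remark}

\begin{remark}
We do not compute new values of $\sC_{n,k}$, which contains $\bigoplus_p\pi_k(C_p)$ as a summand. We also leave open the exceptional pairs not covered by Theorems~\ref{thm:arf}(2) and~\ref{thm:nonsplit}. For $k\leq6$ these occur only when $k\in\{3,4\}$ and $n=2^j-3\geq125$.
\end{remark}

\section{The Normal Invariants}\label{sec:normal}

Put $X=\cp^n$ and $Y^k=\Sigma^kX_+$, so that $\sN_{n,k}=[Y^k,G/O]$. Braces denote stable homotopy classes. For a suspension $Z$, the map $u\mapsto1+u$ identifies the groups $\{Z,S^0\}$ and $[Z,SG]$.

\subsection{Sullivan's Splitting}
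Let $q=3$ if $p=2$, and otherwise let $q$ be an odd generator of $(\Z/p^2)^\times$. There are equivalences of spaces
\begin{equation}\label{eq:sullivan}
SG_{(p)}\simeq J_p\times C_p,\qquad G/O_{(p)}\simeq BSO_{(p)}\times C_p ;
\end{equation}
see \cite[Ch.~5]{MM}. The inclusion of $BSO_{(p)}$ lifts $\Psi^q-1$, and the inclusion of $C_p$ into $G/O_{(p)}$ factors through $SG_{(p)}$. The homotopy groups of $C_p$ are finite $p$-groups. Its reduced real and complex $K$-theory vanish \cite{HS}.

By \cite{Fujii}, $\widetilde{KO}^{-k}(X)$ is finite for odd $k$. For every $k$, its torsion subgroup is $\Z_2$ if $n$ is odd and $2n+k\equiv1,2\bmod8$, and is zero otherwise. Since $Y^k\simeq S^k\vee\Sigma^kX$, Bott periodicity and \eqref{eq:sullivan} give \eqref{eq:Tprime}.

\subsection{The Kervaire Classes}
In this subsection cohomology has coefficients in $\F_2$, and $A$ is the Steenrod algebra. Let $\tau\colon G/O\to G/\TOP$ be the natural map. There is a class $\kappa=\kappa_2+\kappa_6+\kappa_{10}+\cdots$ in $H^*(G/\TOP)$ such that, for $n+l$ odd, the obstruction of $g\colon Y^{2l}\to G/\TOP$ is
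\begin{equation}\label{eq:sullformula}
\sigma(g)=\langle v(X)^2\,g^*\kappa,[X\times S^{2l}]\rangle ,
\end{equation}
where $v$ is the total Wu class \cite{RS}. Let $z_a\in H^a(SG)$ be the cohomology suspension of the Stiefel--Whitney class $w_{a+1}$. We use the following facts from \cite{BMM}; for the last one see also \cite{MM}.
\begin{itemize}
\item[(K1)] The pullback of $\kappa_i$ to $SG$ is primitive for the composition product.
\item[(K2)] This pullback vanishes unless $i=2^{j+1}-2$ for some $j\geq1$.
\item[(K3)] For such $i$, its reduced coproduct for the loop sum $(1+u,1+u')\mapsto1+u+u'$ is $\sum_{a=1}^{i-1}z_a\otimes z_{i-a}$.
\item[(K4)] The map $H^*(G/O)\to H^*(SG)$ is injective.
\end{itemize}

Let $|t_1|=|t_2|=1$, and consider the Dickson algebra
\[
\sD=\F_2[t_1,t_2]^{GL_2(\F_2)}=\F_2[b_2,b_3],\qquad b_2=t_1^2+t_1t_2+t_2^2,\quad b_3=t_1t_2(t_1+t_2).
\]
Write $\sD^+$ for its part of positive degree. For $j\geq0$ it contains
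\[
K_j=\sum_{a+b=2^{j+1}-2}t_1^at_2^b=\bigl(t_1t_2^{2^{j+1}}+t_2t_1^{2^{j+1}}\bigr)/b_3 .
\]
The generators of $\sD$ over $A$ are known \cite{HP}. We need the following form of the result.

\begin{lema}\label{lem:dickson}
For $j\geq1$, the element $K_j+b_2K_{j-1}^2$ is a square in $\sD$. For $F\in\sD$,
\begin{equation}\label{eq:half}
\Sq^{2i}(b_2F^2)=b_2(\Sq^iF)^2+(b_2\Sq^{i-1}F)^2 .
\end{equation}
The elements $K_j$ with $j\geq1$ generate the $A$-module $\sD^+$.
\end{lema}

\begin{proof}
The terms of $K_j$ with odd exponents add up to $t_1t_2K_{j-1}^2$. So $K_j+b_2K_{j-1}^2$ is the square of a polynomial, and that polynomial is invariant. Formula \eqref{eq:half} follows from $\Sq\,b_2=b_2+b_3+b_2^2$.

Call an element \emph{hit} if it lies in $A^+\sD$. Squares of positive degree are hit, and so are
\[
b_3F^2=\Sq^1(b_2F^2),\qquad b_2b_3F^2=(\Sq^1\Sq^2+\Sq^2\Sq^1)(b_2F^2).
\]
The remaining monomials have the form $b_2F^2$. By induction on degree, $F$ is a multiple of some $K_j$ modulo hit elements. The first two assertions show that $b_2F^2$ is then a multiple of $K_{j+1}$ modulo hit elements.
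\end{proof}

\begin{prop}\label{prop:Phi}
There is an $A$-linear map $\Phi\colon\sD^+\to H^*(G/O)$ with $\Phi(K_j)=\tau^*\kappa_{2^{j+1}-2}$ for all $j\geq1$.
\end{prop}

\begin{proof}
Let $\sum\alpha_jK_j=0$ be a homogeneous relation with $\alpha_j\in A$. Let $\Theta$ be the pullback of $\sum\alpha_j\kappa_{2^{j+1}-2}$ to $SG$. By Lemma~\ref{lem:dickson} and (K4), it suffices to prove $\Theta=0$.

The Wu formula gives $\Sq^iz_a=\binom aiz_{a+i}$. Hence there is an $A$-linear map sending $t_1^at_2^b$ to $z_a\otimes z_b$ if $a,b>0$, and to zero otherwise. It takes $K_j$ to the coproduct in (K3). So $\Theta$ is primitive for the loop sum, as well as for composition.

Let $V$ be an elementary abelian $2$-group. For a stable cohomotopy class $u$ of $BV$ of degree zero, put $\Theta(u)=(1+u)^*\Theta$. The two primitivity statements read
\[
\Theta(u+u')=\Theta(u)+\Theta(u')=\Theta(u+u'+uu').
\]
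So $\Theta$ is additive and vanishes on products.

For a subgroup $W\subset V$ of index two, let $u_W=[V/W]-2$ be the class defined by the Burnside ring. Up to sign, $1+u_W$ is the degree of the map $-1$ on the sphere of the sign representation of $V/W$. It therefore factors through $SO$, and $\Theta(u_W)=0$. Every orbit of $V$ is a product of orbits $V/W$. Thus, for every finite $V$-set $S$, the class $[S]-|S|$ is a polynomial in the $u_W$ without constant term, and $\Theta([S]-|S|)=0$.

These maps detect $H^*(SG)$. Indeed, the symmetric groups carry all the homology of $Q_0S^0$ \cite{BP}, and their cohomology is detected on elementary abelian subgroups \cite{Quillen}.
\end{proof}

\section{The Surgery Obstruction}\label{sec:obstr}

Let $x\in H^2(X)$ and $y\in H^{2l}(S^{2l})$ be the standard generators.

\subsection{The Signature}
Suppose that $n+l$ is even. Put $N=n+1$ and $d=d_{n,2l-1}$. Let $\Gamma$ be $\widetilde{KO}(Y^{2l})$ modulo torsion. For even $m$, let $ph_m$ be the component of the Pontryagin character in degree $2m$. Products vanish in $\widetilde H^*(Y^{2l})$. So, by the signature theorem, a normal invariant with underlying bundle $\xi$ has obstruction
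\begin{equation}\label{eq:sig}
\pm\tfrac18\langle L(X)\log L(\xi),[X\times S^{2l}]\rangle,\qquad \log L(\xi)=\sum_m2^m(2^{m-1}-1)\frac{B_m}{m}\,ph_m\xi .
\end{equation}
Define
\[
\lambda(\beta)=\sum_m2^{m-2}(2^{m-1}-1)\langle L(X)\,ph_m\beta,[X\times S^{2l}]\rangle .
\]
Let $\rho_q$ be the operator on $\Gamma\otimes\Q$ that multiplies $ph_m$ by $(q^m-1)B_m/2m$.

\begin{lema}\label{lem:lambda}
For every prime $p$ we have $d\,\Z_{(p)}=\lambda(\rho_q\Gamma_{(p)})$. If $p=2$ or $p$ is regular, then $d\,\Z_{(p)}=\lambda(\Gamma_{(p)})$.
\end{lema}

\begin{proof}
The obstruction vanishes on the finite group $[Y^{2l},C_p]$. By \eqref{eq:sullivan}, its image is therefore obtained by putting $\xi=(\Psi^q-1)\beta$ in \eqref{eq:sig}. This gives $\pm\lambda(\rho_q\beta)$.

On a suspension, $\rho_q$ is Adams's cannibalistic class minus one \cite[\S5]{Adams}, so it preserves $\Gamma_{(p)}$. Its eigenvalues $(q^m-1)B_m/2m$ are $p$-adic units when $(p-1)\mid m$, by the von Staudt--Clausen theorem. For regular $p$, Kummer's congruences show that the other eigenvalues are units too. In these cases $\rho_q$ is an automorphism of $\Gamma_{(p)}$.
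\end{proof}

Let $H$ be the Hopf line bundle, and let $\beta_j\in\Gamma$ be the realification of the product of $H^j$ with the Bott class of $S^{2l}$. Then
\begin{equation}\label{eq:ph}
ph_m\beta_j=2y\,(jx)^{m-l}/(m-l)!\,.
\end{equation}
The $\beta_j$ with $1\leq j\leq N$ generate the image of realification, so they generate $\Gamma_{(p)}$ for odd $p$. For all $N\geq1$, define integers $f_N(j)$ and $g_N(j)$ by
\[
R(z)=\frac{1+z}{1-z},\qquad R(z)^N=1+2\sum_{j\geq1}f_N(j)z^j,\qquad g_N(j)=2^{l-1}f_N(2j)-f_N(j).
\]
The substitution $z=e^{-2x}$ and the residue theorem give, for $j\geq1$,
\[
\langle L(X)e^{2jx},[X]\rangle=\operatorname{Res}_{x=0}e^{2jx}\coth^N\!x\,dx=f_N(j).
\]
Together with \eqref{eq:ph}, this yields
\begin{equation}\label{eq:lambdabeta}
\lambda(\beta_j)=2^{l-1}g_N(j).
\end{equation}

\begin{lema}\label{lem:g}
Let $N\geq3$, and put $\mu_p=\min_{j\geq1}\ord_pg_N(j)$. Then $\mu_2=\ord_2N$. For odd $p$, we have $\mu_p=1$ if $N=cp^s$ with $c\in\{1,2\}$ and $2^{l-1}c\equiv1\bmod p$, and $\mu_p=0$ otherwise.
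\end{lema}

\begin{proof}
Expanding $R^N$ gives $f_N(1)=N$, $f_N(2)=N^2$ and $f_N(4)=(N^4+2N^2)/3$. In particular $g_N(1)=N(2^{l-1}N-1)$.

Since $R\equiv1\bmod2$, we have $R^{2^a}\equiv1\bmod 2^{a+1}$. So $(N)_2$ divides every $f_N(j)$. Since $n+l$ is even, $2^{l-1}N$ is even. Thus $\ord_2g_N(1)=\ord_2N$, which proves the first assertion.

Let $p$ be odd, and write $N=p^sN'$ with $p\nmid N'$. Modulo $p$ we have $R(z)^N\equiv R(z^{p^s})^{N'}$. So $g_N\equiv0\bmod p$ if and only if $g_{N'}\equiv0\bmod p$.

Suppose that $g_{N'}\equiv0$. The value at $1$ gives $2^{l-1}N'\equiv1$. The value at $2$ then gives
\[
0\equiv f_{N'}(4)-N'f_{N'}(2)=N'^2(N'-1)(N'-2)/3 .
\]
Hence $N'\equiv c\bmod p$ with $c\in\{1,2\}$ and $2^{l-1}c\equiv1$. As $f_1(j)=1$ and $f_2(j)=2j$, the last congruence is equivalent to $g_c\equiv0$.

If $N'\neq c$, write $N'=c+p^aM$ with $a\geq1$ and $p\nmid M$. Then
\[
R^{N'}\equiv R^c\,(1+2Mz^{p^a})\mod (p,z^{2p^a}).
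\]
For $j=(p^a+1)/2$ this gives $g_{N'}(j)\equiv g_c(j)+2^lMc\not\equiv0$, a contradiction. Therefore $\mu_p>0$ exactly in the stated cases.

In these cases $s\geq1$, because $N\geq3$, and $R(z)^N\equiv R(z^{p^{s-1}})^{cp}\bmod p^2$. So $g_N(p^{s-1})\equiv g_{cp}(1)\bmod p^2$, and the latter has valuation one.
\end{proof}

\begin{lema}\label{lem:irregular}
If $l\leq4$, the only odd prime that can divide $d$ is $7$.
\end{lema}

\begin{proof}
If $l$ is even, then $\sign X=1$. The generator pulled back from $\pi_{2l}(G/O)$ has obstruction $\pm2$ for $l=2$ and $\pm28$ for $l=4$.

Let $l$ be odd, so that $N$ is even, and let $p$ be an odd prime dividing $d$. By the Adams conjecture \cite{Quillen}, some $2$-power multiple of $(\Psi^2-1)\beta_j$ lifts to $G/O$. Put
\[
h(z)=\log\frac{2z}{\tanh2z}-\log\frac z{\tanh z}=\log(1+\tanh^2z).
\]
Write $h^{(l)}(z)=F_l(\tanh z)$, where $F_l$ is a power series with integer coefficients, and put $u=\tanh x$. By \eqref{eq:sig} and \eqref{eq:ph}, the prime $p$ divides
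\[
I_l(N,j)=\langle L(X)h^{(l)}(jx),[X]\rangle=[u^{N-1}]\,\frac{F_l(\tanh jx)}{1-u^2},
\]
where $[u^i]$ extracts a coefficient. Differentiation gives
\[
\frac{F_1}{1-u^2}=\frac{2u}{1+u^2},\qquad \frac{F_3}{1-u^2}=\frac d{du}\Bigl(2u^2-\frac{16u^2}{(1+u^2)^2}\Bigr).
\]
Thus $I_1(N,1)=\pm2$, which settles $l=1$. Also $I_3(2,1)=-28$, and $I_3(N,1)=\pm8N^2$ for even $N\geq4$.

Write $N=p^sN'$ with $p\nmid N'$. Since $\tanh(p^sx)\equiv u^{p^s}\bmod p$, we have $I_3(N,p^s)\equiv I_3(N',1)\bmod p$. This forces $N'=2$ and $p=7$.
\end{proof}

\subsection{The Arf Invariant}
Now let $n+l$ be odd, with $l\geq1$ and $n\geq0$. Put
\[
E(l,n)=\widetilde H^*(\Sigma^{2l}\cp^n_+;\F_2),\qquad m_j=2^j-1-l .
\]
Given an $A$-linear map $\phi\colon\sD^+\to E(l,n)$, write $\phi(K_j)=\epsilon_j\,yx^{m_j}$ and define
\[
\Arf(\phi)=\sum_{0\leq m_j\leq n}\epsilon_j\binom{(n+m_j)/2}{m_j}\in\F_2 .
\]
Since $v(X)=\sum_i\binom{n-i}ix^i$, formula \eqref{eq:sullformula}, (K2) and (K4) give
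\begin{equation}\label{eq:arf}
\sigma_{n,2l}(f)=\Arf(f^*\Phi)\qquad\text{for }f\in\sN_{n,2l}.
\end{equation}

\begin{prop}\label{prop:arf}
If $(n,l)$ is not exceptional, then $\Arf(\phi)=0$ for every $\phi$.
\end{prop}

\begin{proof}
We have $l\geq2$, so only indices $j\geq2$ occur. We may assume $n>0$, since otherwise the sum is empty.

\emph{Halving the degrees.} The map $\phi$ kills squares, because $F^2=\Sq^{|F|}F$ and $E(l,n)$ is the cohomology of a suspension. Define
\[
\psi\colon\sD^+\to\Sigma^{l-1}H^*(\rp^n;\F_2)=\Sigma^{l-1}\F_2[t]/(t^{n+1})
\]
by $\psi(F)=\epsilon t^m$ when $\phi(b_2F^2)=\epsilon\,yx^m$; we omit the suspension from the notation. By Lemma~\ref{lem:dickson}, $\psi$ is $A$-linear and $\psi(K_{j-1})=\epsilon_jt^{m_j}$. We argue by induction on $s=\ord_2(l+1)$.

\emph{The case of even $l$.} Here $n\neq m_j$ for all $j$. Let $a=\ord_2l$. If $m_j\geq0$, then $a<j$. The power sums $P_i=t_1^i+t_2^i+(t_1+t_2)^i$ lie in $\sD$ and satisfy $\Sq^eP_i=\binom ieP_{i+e}$. Moreover,
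\[
\Sq^1K_{j-1}=P_{2^j-1},\qquad \Sq^{2^a}P_{2^j-1}=P_{2^j+2^a-1}=\Sq^{2^{j-1}}P_{2^{j-1}+2^a-1}.
\]
Since $m_j$ is odd and $\ord_2(m_j+1)=a$, applying $\psi$ gives
\begin{equation}\label{eq:rel}
\epsilon_j\,t^{2^j-l+2^a}=\psi(P_{2^j+2^a-1})=\Sq^{2^{j-1}}\psi(P_{2^{j-1}+2^a-1}).
\end{equation}

Consider a $j$ whose binomial coefficient in $\Arf(\phi)$ is odd. Write $n=m_j+2i$, so that $i>0$. By Lucas's theorem, $i$ and $m_j$ have no binary digit in common. As $m_j\equiv-1\bmod2^a$, it follows that $2^a\mid i$. Hence $n\geq2^j-l+2^a$, and the power of $t$ on the left of \eqref{eq:rel} is non-zero.

If $l\neq2^a$, then $\psi(P_{2^{j-1}+2^a-1})$ is zero or a power of $t$ with exponent less than $2^{j-1}$. The right side of \eqref{eq:rel} vanishes, so $\epsilon_j=0$. Thus $\Arf(\phi)=0$.

If $l=2^a$, then \eqref{eq:rel} for $j$ and $j-1$ gives $\epsilon_j=\epsilon_{j-1}$ whenever $j\geq a+2$ and $2^j\leq n$. So every contributing $\epsilon_j$ equals $\epsilon_{a+1}$. In $\F_2[[u]]$ put $w=u/(1+u^2)$. Then $\binom{(n+m)/2}{m}=[u^{n+1}]w^{m+1}$ and $\sum_{j\geq0}w^{2^j}=u/(1+u)$. Therefore
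\[
\Arf(\phi)=\epsilon_{a+1}[u^{n+1}]\sum_{j>a}w^{2^j-l}=\epsilon_{a+1}[u^{n+1}]\,w^{-l}\Bigl(\frac u{1+u}\Bigr)^{2l}=\epsilon_{a+1}[u^{n+1}]\,u^l .
\]
This is zero, because $n\neq m_{a+1}=l-1$.

\emph{The case of odd $l$.} Write $l=2l'+1$; now $n$ is even. The generators of $\sD^+$ have even degree, so $\psi$ takes values in the submodule spanned by the even powers of $t$. This submodule is isomorphic to $E(l',n/2)$. Choose $n'\in\{n/2,n/2-1\}$ with $n'+l'$ odd. Truncation gives $\phi'\colon\sD^+\to E(l',n')$, with $\epsilon'_{j-1}=\epsilon_j$ and $m'_{j-1}=m_j/2$. Lucas's theorem gives
\[
\binom{2m'+i}{2m'}\equiv\binom{m'+\lfloor i/2\rfloor}{m'}\bmod2,
\]
so $\Arf(\phi)=\Arf(\phi')$. Finally, $l'+1=(l+1)/2$ and $n'+l'+1=2\lfloor(n+l+1)/4\rfloor$. If $(n',l')$ were exceptional, $(n,l)$ would be too. The induction hypothesis therefore applies to $\phi'$.
\end{proof}

\section{The Extension Problems}\label{sec:ext}

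In this section $k$ is odd and $Y=Y^k$.

\subsection{Moore Spaces}
Since $Y$ has only odd cells, $[Y,G/\TOP]=0$. Smoothing theory \cite{KS} gives a map of exact sequences, commutative up to sign:
\[
\begin{array}{ccccccccc}
[\Sigma Y,G/O]&\to&[\Sigma Y,G/\TOP]&\xrightarrow{\partial}&[Y,\TOP/O]&\to&[Y,G/O]&\to&0\\
\|&&\downarrow{\scriptstyle\sigma}&&\downarrow&&\|\\
\sN_{n,k+1}&\to&L_{2n+k+1}(\Z)&\xrightarrow{\omega}&\sS_{n,k}&\to&\sN_{n,k}&\to&0
\end{array}
\]
For the middle square, note that $g$ defines a smooth normal bordism from the identity to the smoothing $\partial g$, and that its surgery obstruction is $\pm\sigma(g)$. As $\sigma$ is onto, so is the third vertical map. In particular $\sS_{n,k}$ is abelian even for $k=1$.

Consider the cofibration $Y\xrightarrow{r}Y\to Y_r\xrightarrow{\pi}\Sigma Y$. An element $f\in\sN_{n,k}$ with $rf=0$ extends to $\bar f\colon Y_r\to G/O$. Then $\tau\bar f=g\pi$ for some $g\in[\Sigma Y,G/\TOP]$, which is determined by $\bar f$ modulo multiples of $r$.

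\begin{lema}\label{lem:moore}
The element $f$ has a lift $\hat f\in\sS_{n,k}$ with $r\hat f=\pm\omega\sigma(g)$. If $2n+k\equiv1\bmod4$ and $r$ is even, then $\bar f^*\Phi$ takes values in $\widetilde H^*(\Sigma Y;\F_2)$, and $\sigma(g)=\Arf(\bar f^*\Phi)$.
\end{lema}

\begin{proof}
Lift $f$ to $\tilde f\in[Y,\TOP/O]$. Regard $\TOP/O\to G/O\to G/\TOP$ as a cofibre sequence of spectra, using Whitney sum. The pair $(\tilde f,\bar f)$ extends to a map of cofibre sequences out of $Y\to Y_r\to\Sigma Y$. Its third component $g'$ satisfies $g'\pi=\tau\bar f$ and $\partial g'=\pm r\tilde f$. Since $g-g'$ is a multiple of $r$, we can alter $\tilde f$ by an element of $\im\partial$ so that $r\tilde f=\pm\partial g$. Its image in $\sS_{n,k}$ is the required lift.

For even $r$, the module $\widetilde H^*(\Sigma Y;\F_2)$ is the even part of $\widetilde H^*(Y_r;\F_2)$. It is a submodule, and it contains the images of the generators $K_j$. The last assertion now follows from \eqref{eq:sullformula}, as \eqref{eq:arf} did.
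\end{proof}

\subsection{Dimensions $4m-1$}

\begin{prop}\label{prop:section}
Let $2n+k=4m-1$. The map $\sS_{n,k}\to\sN_{n,k}$ has a homomorphic section over $\sC_{n,k}$ that commutes with the action of complex conjugation.
\end{prop}

\begin{proof}
Let $\sS^t$ be the tangential structure group of $X\times D^k$ relative to the boundary \cite{MTW}. Its elements are structures together with a stable isomorphism of tangent bundles that extends the derivative on the boundary. The surgery obstruction vanishes on the finite group $[\Sigma Y,SG]$. So the tangential surgery sequence is
\[
0\to L_{4m}(\Z)=\Z\xrightarrow{\ \omega\ }\sS^t\to[Y,SG]\to0,
\]
and it maps to the ordinary one. Let $\sS'\subset\sS^t$ be the preimage of $\sC_{n,k}\subset[Y,SG]$. We construct a retraction of $\sS'$ onto $\omega(\Z)$.

\emph{Step 1: a rational invariant.} Close up a representative of $\zeta\in\sS^t$ with a copy of $X\times D^k$. This gives a closed manifold $M\simeq X\times S^k$, a map $\mathrm{pr}\colon M\to X$, and a stable isomorphism $TM\cong\mathrm{pr}^*TX$.

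A \emph{filling} is a compact manifold $W$ with boundary $M$, together with extensions of $\mathrm{pr}$ and of the isomorphism in the form $TW\cong\mathrm{pr}^*TX\oplus\xi$. Here $\xi$ is a complex bundle trivialized over $M$. By the Pontryagin--Thom construction and Atiyah duality, $M$ represents a class $u\in\{Y,S^0\}$, which up to sign is the tangential normal invariant of $\zeta$. Fillings represent the lifts of $u$ under
\[
\{\Sigma Y,MU/S^0\}\to\{Y,S^0\},
\]
and every lift is represented by a filling. Lifts exist because $\{Y,MU\}=0$. Put
\[
\mu(\zeta)=\tfrac18\bigl(\sign W-\langle\mathrm{pr}^*L(X)\,(L(\xi)-1),[W,M]\rangle\bigr)\in\Q .
\]
By Novikov additivity and the signature theorem, this does not depend on $W$.

Fillings of two elements can be glued along standard copies of $X\times D^k$ in their boundaries, giving a filling of the product. Characteristic numbers add under this operation. So do signatures, since $H_{2m-1}(X\times S^{k-1})=0$ \cite{Wall}. Thus $\mu$ is a homomorphism. The boundary connected sum of $X\times D^{k+1}$ with the $E_8$-plumbing shows that $\mu(\omega(1))=\pm1$.

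\emph{Step 2: a filling without Chern numbers.} Suppose that the normal invariant of $\zeta$ lies in $[Y,C_p]$ and has order $r$. Extend it to a map $Y_r\to C_p$. This gives an extension $\bar u\in\{Y_r,S^0\}$ of $u$ whose image in $K$-theory is zero, since $\widetilde K^0(C_p)=0$.

By the Hattori--Stong theorem \cite{Hattori,Stong}, $\pi_*MU\to\pi_*(K\wedge MU)$ is a split injection. Both graded groups are free and concentrated in even degrees. Induction over the cells of $Y$ shows that
\[
\{Y_r,MU\}=\{\Sigma Y,MU\}/r\longrightarrow\{\Sigma Y,K\wedge MU\}/r=\{Y_r,K\wedge MU\}
\]
is injective. Hence $\bar u$ maps to zero in $\{Y_r,MU\}$, and so it lifts to $\{\Sigma Y_r,MU/S^0\}$. Restricting to $\Sigma Y$ gives a lift of $u$ that is killed by $r$. For a corresponding filling $W$,
\begin{equation}\label{eq:chern}
\langle\mathrm{pr}^*a\cdot c_{i_1}(\xi)\cdots c_{i_s}(\xi),[W,M]\rangle=0\qquad(a\in H^*(X;\Z),\ s\geq1),
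\end{equation}
because these numbers are homomorphisms from the bordism group to $\Z$. In particular $\mu(\zeta)=\frac18\sign W$.

\emph{Step 3: integrality.} The cokernel of $H^{2m}(W,M;\Z)\to H^{2m}(W;\Z)$ embeds in the torsion-free group $H^{2m}(M;\Z)$. So the intersection form on $H^{2m}(W,M;\Z)$ is unimodular after dividing by its radical.

We have $v(W)=\mathrm{pr}^*v(X)\,v(\xi)$, and $v_{2m}(X)=0$ because $2m>n$. The Wu classes of $X$ are reductions of integral classes. Those of $\xi$ in positive degree are reductions of polynomials in its Chern classes. Hence $v_{2m}(W)$ is the reduction of a class $\hat v\in H^{2m}(W,M;\Z)$ that is a sum of products of the kind appearing in \eqref{eq:chern}. This class is characteristic for the intersection form, and $\hat v^2=0$ by \eqref{eq:chern}. The signature of a unimodular form is congruent modulo $8$ to the square of any characteristic element. So $8\mid\sign W$.

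Since $\mu$ is a homomorphism, it is integral on all of $\sS'$. Thus $\sS'=\omega(\Z)\times\ker(\mu|_{\sS'})$, and the second factor maps isomorphically to $\sC_{n,k}$. It consists of the elements of finite order in $\sS'$, so complex conjugation preserves it. Mapping it to $\sS_{n,k}$ gives the section.
\end{proof}

\subsection{Dimension $33$}
We work at the prime $2$. The following facts about the Adams spectral sequence of the sphere are taken from \cite{MT,BMT,Isaksen}. We write $\mathbf p$ for the class usually called $p$.
\begin{itemize}
\item[(A1)] In filtration at most $3$, the stems $28$, $30$, $32$ and $33$ of $E_2$ are spanned by $h_4^2$, $h_0h_4^2$, $h_1h_5$ and $h_1^2h_5$. We have $d_2h_5=h_0h_4^2$. The classes $h_4^2$, $h_1h_5$ and $h_1^2h_5$ detect $\theta_4$, $\eta_5$ and $\eta\eta_5$.
\item[(A2)] The only non-zero class in stem $33$ and filtration $4$ is the indecomposable $\mathbf p$. It survives and detects $\nu\theta_4$.
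\item[(A3)] $h_1^2h_4^2=0$, $f_1\in\langle h_1^2,h_4^2,h_3\rangle$, and $h_0f_1\neq0$.
\item[(A4)] The $2$-primary groups $\pi_{30}^s$, $\pi_{32}^s$ and $\pi_{33}^s$ have exponent two. The elements of $\pi_{33}^s$ of filtration at least $5$ lie in the span of $\eta\pi_{32}^s$ and the Adams element $\mu_{33}$, which is non-zero in $\pi_{33}KO$.
\end{itemize}

The next lemma is an instance of Browder's method \cite{Browder}.

\begin{lema}\label{lem:browder}
If $u\in\{\Sigma^{26}\cp^2,S^0\}$ has Adams filtration at least $3$, then $(1+u)^*\kappa_{30}=0$.
\end{lema}

\begin{proof}
The class $u$ defines a tangential normal map $M\to\cp^2\times S^{26}$ whose obstruction is the value of $(1+u)^*\kappa_{30}$ on the fundamental class. Let $\mathbb W$ be the Thom spectrum over the fibre of $v_{16}\colon BO\to K(\Z_2,16)$. A lift of the normal bundle of $\cp^2$ to this fibre gives $M$ a Wu orientation. The class $[M]\in\pi_{30}\mathbb W$ is the image of $u$ under a map of spectra, so it has filtration at least $3$. The target of the normal map has no cohomology in degree $15$. Hence the obstruction is the generalized Kervaire invariant of $M$, which vanishes if $[M]=0$ \cite{Browder,Brown}.

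The fibre $F$ of $\mathbb W\to MO$ maps to $\Sigma^{-1}MO\wedge K(\Z_2,16)$, by the map induced fibrewise by $\Sigma K(\Z_2,15)\to K(\Z_2,16)$. The fibre $F'$ of this second map is $29$-connected, with $\pi_{30}F'=\Z_2$. Now $[M]$ is a composite of three maps that vanish in mod $2$ homology, and $MO$-modules are wedges of mod $2$ Eilenberg--Mac Lane spectra. The last map therefore lifts to $F$, the composite of the last two lifts to $F'$, and the composite of all three is zero.
\end{proof}

\begin{lema}\label{lem:zero}
$\sigma_{4,26}=0$.
\end{lema}

\begin{proof}
By \eqref{eq:arf}, $\sigma_{4,26}(f)$ is the coefficient of $yx^2$ in $f^*\tau^*\kappa_{30}$. A map from the $25$-connected space $Y^{26}$ to $BSO$ kills $H^{30}(BSO;\F_2)$, since the classes $w_{2^i}$ generate $H^*(BSO;\F_2)$ as an algebra over $A$. By \eqref{eq:sullivan}, we may therefore assume that $f$ comes from a class $u\in\{\Sigma^{26}\cp^4,S^0\}$.

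Let $u'$ be the restriction of $u$ to $\Sigma^{26}\cp^3$. This complex has cells in dimensions $28$, $30$ and $32$, and collapsing the bottom cell gives $S^{30}\vee S^{32}$. By (A1),
\[
u'=\epsilon\,\theta_4+\epsilon'\,\eta_5+u'',\qquad\epsilon,\epsilon'\in\{0,1\},
\]
where the first two terms are pulled back from these spheres and $u''$ has filtration at least $4$.

The attaching map of the $34$-cell has positive filtration. Since $\Sq^4x^2=\Sq^2x^3=x^4$, its components on the two spheres are an odd multiple of $\nu$ and $\eta$. Its composite with $u'$ is zero. So $\epsilon\,\nu\theta_4+\epsilon'\,\eta\eta_5$ has filtration at least $5$. By (A1) and (A2), $\epsilon=\epsilon'=0$. Lemma~\ref{lem:browder} now applies to the restriction of $u'$ to $\Sigma^{26}\cp^2$.
\end{proof}

\begin{lema}\label{lem:bracket}
The bracket $\langle2,\eta\theta_4,\eta\rangle$ is defined and contains an element detected by $\mathbf p$.
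\end{lema}

\begin{proof}
It is defined because $\eta^2\theta_4\in\theta_4\langle2,\eta,2\rangle=\langle\theta_4,2,\eta\rangle2=0$. By (A3),
\[
\langle h_0,h_1^2,h_4^2\rangle h_3=h_0\langle h_1^2,h_4^2,h_3\rangle\ni h_0f_1\neq0 .
\]
By (A2), Massey products in stem $33$ and filtration $4$ have no indeterminacy. Therefore
\[
\langle h_0,h_1,h_1h_4^2\rangle=\langle h_0,h_1^2,h_4^2\rangle=\mathbf p,\qquad
\langle h_1,h_0,h_1h_4^2\rangle=\langle h_1,h_0,h_1\rangle h_4^2=0 .
\]
The Jacobi identity gives $\langle h_0,h_1h_4^2,h_1\rangle=\mathbf p$. A crossing differential would have to start in filtration at most $2$ in stem $32$ or $33$, and by (A1) there is none. Moss's theorem \cite{Moss} completes the proof.
\end{proof}

\begin{lema}\label{lem:one}
For $(n,k)=(4,25)$ there is a map $\bar f\colon Y_2\to G/O$ with $\Arf(\bar f^*\Phi)=1$.
\end{lema}

\begin{proof}
Put $Z=\Sigma^{25}(\cp^4/\cp^1)$ and $Z'=Z/S^{29}=S^{31}\cup_\eta e^{33}$, and let $\varpi\colon Z'\to S^{33}$ be the collapse. All complexes here are in the stable range. As $\eta^2\neq0$, the connecting map $\delta\colon Z'\to S^{30}$ factors through $\varpi$. As $\Sq^4x^2=x^4$, it is an odd multiple of $\nu\varpi$.

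Since $\pi_{30}J_2=0$, the class $\theta_4$ lies in the summand $\pi_*C_2$ of $\pi_*SG_{(2)}$. So $\eta\theta_4$ extends to a map $f\colon Z'\to C_2$. Then $2f=z\varpi$ for some $z\in\pi_{33}C_2$ whose stable class lies in $\langle2,\eta\theta_4,\eta\rangle$. By Lemma~\ref{lem:bracket}, (A2) and (A4), the difference $z-\nu\theta_4$ lies in the span of $\eta\pi_{32}^s$ and $\mu_{33}$. The elements $z$ and $\nu\theta_4$ and the group $\eta\pi^s_{32}$ map to zero in $\pi_{33}KO$, so $\mu_{33}$ does not occur. Since $\eta\varpi=0$, we obtain $2f=\theta_4\delta$ in $[Z',SG]$.

Let $Z_2$ be the mapping cone of $2\colon Z\to Z$. Collapsing its bottom cell gives the mapping cone of $(2,\pm\delta)\colon Z'\to Z'\vee S^{30}$. The map $(f,\theta_4)$ extends over this cone. Let $\bar f$ be the resulting composite $Y_2\to Z_2\to SG\to G/O$. The class $\theta_4$ has Kervaire invariant one \cite{Browder}, so $\bar f^*\Phi(K_4)=yx^2$. Hence $\Arf(\bar f^*\Phi)=\binom32=1$ in $\F_2$.
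\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Proposition~\ref{prop:section} gives a section over $\sC_{n,k}$. By \eqref{eq:Tprime}, the only possible further summand is a group $\Z_2$, which occurs for $k\equiv1\bmod8$, $k>1$. Its generator $f$ is pulled back from an element of order two in $\pi_k(G/O)$. Choose $\bar f$ to be pulled back from $S^k\cup_2e^{k+1}$. Then $g$ can be taken to come from $\pi_{k+1}(G/\TOP)=\Z_2$, so the integer $\sigma(g)$ is zero. By Lemma~\ref{lem:moore}, $f$ has a lift of order two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If $n=1$, then $Y^{2l}\simeq S^{2l}\vee S^{2l+2}$ and $\pi_{2l}(G/O)$ is finite. So $d$ is the index of the image of $\pi_{2l+2}(G/O)$ in $L_{2l+2}(\Z)$, which is $|bP_{k+3}|$.

Let $n\geq2$. Part (2) follows from Lemmas~\ref{lem:lambda} and~\ref{lem:g} and from \eqref{eq:lambdabeta}. By \eqref{eq:ph}, the sum in (3) is $2^{2-l}\lambda(\rho_q\beta_j)$. So (3) follows from Lemmas~\ref{lem:lambda} and~\ref{lem:irregular}, as $7$ is regular.

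For (1) we need generators of $\Gamma$. The group $\widetilde{KO}^{-2l-1}(\cp^i)$ vanishes for even $i$. By the Bott exact sequence, realification then maps onto $\widetilde{KO}^{-2l}(\cp^i)$. It follows that $\Gamma$ is generated by the $\beta_j$, by the classes pulled back from $S^{2l}$, and, for odd $n$, by the classes pulled back from the top cell.

By Lemma~\ref{lem:g}, the least $2$-adic valuation of $\lambda(\beta_j)$ is $l-1+\ord_2(n+1)$. For odd $n$, the top cell gives valuation at least $n+l-2$, which is no smaller because $n\geq3$. The classes from $S^{2l}$ are torsion if $l$ is odd. If $l$ is even, then $n$ is even, and the generator has Pontryagin character $y$ for $4\mid l$ and $2y$ otherwise. Its valuation is accordingly $l-2$ or $l-1$. Lemma~\ref{lem:lambda} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arf}]
(1) Formula \eqref{eq:arf} and Proposition~\ref{prop:arf} give $\sigma_{n,2l}=0$, so $d_{n,2l-1}=2$. By Lemma~\ref{lem:moore} and the same proposition, every element of even order in $T'_{n,2l-1}$ has a lift of the same order. So does every element of odd order, since the kernel is $\Z_2$. Lifting the generators of a decomposition into cyclic groups gives a splitting.

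(2) Classes $\theta_j\in\pi^s_{2^{j+1}-2}$ of Kervaire invariant one exist for $1\leq j\leq6$; see \cite{LWX}. If $l+1=2^j$, pull back $\theta_j$ along $Y^{2l}\to S^{2l}$. If $n+l+1=2^j$, pull it back from the top cell. In both cases we obtain a torsion element, and its obstruction is $1$ by \eqref{eq:arf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsplit}]
For $2n+k\leq31$, Theorems~\ref{thm:split} and~\ref{thm:arf} leave only the exceptional pair $(n,l)=(4,5)$. Here
\[
\Sigma^{10}(\cp^4/\cp^1)\simeq(S^{14}\vee S^{16})\cup e^{18}.
\]
The map $(\theta_3,0)$ extends over the top cell, because $\nu\theta_3=0$ for $\theta_3$ the square of the Hopf map in stem $7$. By \eqref{eq:arf}, the extension has obstruction $\binom32=1$. So $d_{4,9}=1$, and there is no extension problem.

For $(n,k)=(4,25)$, Lemma~\ref{lem:zero} gives $d_{4,25}=2$. Lemmas~\ref{lem:one} and~\ref{lem:moore} give an element $\hat f$ with $2\hat f=\omega(1)$. A retraction of $T_{4,25}$ onto $\Z_2$ would vanish on this element, so none exists.
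\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:table} and~\ref{cor:mcg}]
The table is the case $l\leq4$ of Theorems~\ref{thm:split}, \ref{thm:order} and~\ref{thm:arf}. The four listed groups follow from it and from the values
\[
T'_{3,3}\cong\Z_2^2,\qquad T'_{4,3}\cong T'_{5,5}\cong\Z_2,\qquad T'_{6,3}\cong\Z_2\oplus\Z_3
\]
computed in \cite[Sec.~3]{KM2}.

By \cite[Sec.~2]{KM2}, $\pi_0\mathrm{Diff}(\cp^n)\cong\sS_{n,1}\rtimes\Z_2$ for $n\geq3$, where $c$ acts on the image of $\omega$ by $(-1)^n$. We have $e_{n,1}=0$ and $d_{n,1}=(n+1)_2$. For even $n$ this gives $\sS_{n,1}=\sC_{n,1}$. For odd $n$, Proposition~\ref{prop:section} gives a splitting compatible with $c$.
\end{proof}

\begin{thebibliography}{BMM73}

\bibitem[Ada65]{Adams} J.~F. Adams, \emph{On the groups $J(X)$ II}, Topology 3 (1965), 137--171.

\bibitem[BKS15]{BKS15} I. Belegradek, S. Kwasik and R. Schultz, \emph{Codimension two souls and cancellation phenomena}, Adv. Math. 275 (2015), 1--46.

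\bibitem[BKS25]{BKS25} S. Basu, R. Kasilingam and A. Sarkar, \emph{Enumerating smooth structures on $\cp^3\times S^k$}, arXiv:2503.16267.

\bibitem[BMM73]{BMM} G. Brumfiel, I. Madsen and R.~J. Milgram, \emph{PL characteristic classes and cobordism}, Ann. of Math. 97 (1973), 82--159.

\bibitem[BMT70]{BMT} M.~G. Barratt, M.~E. Mahowald and M.~C. Tangora, \emph{Some differentials in the Adams spectral sequence II}, Topology 9 (1970), 309--316.

\bibitem[BP72]{BP} M. Barratt and S. Priddy, \emph{On the homology of non-connected monoids and their associated groups}, Comment. Math. Helv. 47 (1972), 1--14.

\bibitem[Bro69]{Browder} W. Browder, \emph{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. 90 (1969), 157--186.

\bibitem[Bro72]{Brown} E.~H. Brown, Jr., \emph{Generalizations of the Kervaire invariant}, Ann. of Math. 95 (1972), 368--383.

\bibitem[Bru68]{Bru68} G. Brumfiel, \emph{On the homotopy groups of $BPL$ and $PL/O$}, Ann. of Math. 88 (1968), 291--311.

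\bibitem[Bru71]{Bru71} G. Brumfiel, \emph{Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. 46 (1971), 381--407.

\bibitem[Fuj67]{Fujii} M. Fujii, \emph{$KO$-groups of projective spaces}, Osaka J. Math. 4 (1967), 141--149.

\bibitem[Hat66]{Hattori} A. Hattori, \emph{Integral characteristic numbers for weakly almost complex manifolds}, Topology 5 (1966), 259--280.

\bibitem[HP95]{HP} N.~H.~V. Hung and F.~P. Peterson, \emph{$\mathcal A$-generators for the Dickson algebra}, Trans. Amer. Math. Soc. 347 (1995), 4687--4728.

\bibitem[HS78]{HS} L. Hodgkin and V. Snaith, \emph{The $K$-theory of some more well-known spaces}, Illinois J. Math. 22 (1978), 270--278.

\bibitem[Isa19]{Isaksen} D.~C. Isaksen, \emph{Stable stems}, Mem. Amer. Math. Soc. 262 (2019), no.~1269.

\bibitem[KM26a]{KM1} S. Kalu\v zn\'y and T. Macko, \emph{Higher smooth surgery structure sets of complex projective spaces, part I}, arXiv:2605.04817.

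\bibitem[KM26b]{KM2} S. Kalu\v zn\'y and T. Macko, \emph{Higher smooth surgery structure sets of complex projective spaces, part II}, arXiv:2609.01505.

\bibitem[KS77]{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, Princeton, 1977.

\bibitem[LWX24]{LWX} W. Lin, G. Wang and Z. Xu, \emph{On the last Kervaire invariant problem}, arXiv:2412.10879.

\bibitem[MM79]{MM} I. Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Stud. 92, Princeton, 1979.

\bibitem[Mos70]{Moss} R.~M.~F. Moss, \emph{Secondary compositions and the Adams spectral sequence}, Math. Z. 115 (1970), 283--310.

\bibitem[MS26]{MS} S. Mandal and A. Sarkar, \emph{Relative smooth surgery structure sets of thickenings of the Cayley projective plane and applications}, arXiv:2607.20362.

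\bibitem[MT67]{MT} M. Mahowald and M. Tangora, \emph{Some differentials in the Adams spectral sequence}, Topology 6 (1967), 349--369.

\bibitem[MTW80]{MTW} I. Madsen, L.~R. Taylor and B. Williams, \emph{Tangential homotopy equivalences}, Comment. Math. Helv. 55 (1980), 445--484.

\bibitem[Qui71]{Quillen} D. Quillen, \emph{The Adams conjecture}, Topology 10 (1971), 67--80.

\bibitem[RS71]{RS} C.~P. Rourke and D.~P. Sullivan, \emph{On the Kervaire obstruction}, Ann. of Math. 94 (1971), 397--413.

\bibitem[Sto65]{Stong} R.~E. Stong, \emph{Relations among characteristic numbers I}, Topology 4 (1965), 267--281.

\bibitem[Wal69]{Wall} C.~T.~C. Wall, \emph{Non-additivity of the signature}, Invent. Math. 7 (1969), 269--274.

\end{thebibliography}

\end{document}
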